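\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CH}{C\!H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\roi}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\KK}{\mathbf K}
\newcommand{\DB}{\underline\Omega}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cdh}{\mathrm{cdh}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
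\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Zero cycles on log canonical varieties\\ and the sources of their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the zero cycles which a log canonical variety acquires from its singularities are generated by Milnor $K$-theory on the sources of its log canonical centres. When these sources are points or curves we deduce Bloch's conjecture for the singularities, in every dimension: the Levine--Weibel Chow group agrees with that of a desingularisation exactly when all holomorphic forms extend.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Fix a normal, projective variety $X$ of dimension $d\ge2$ over an algebraically closed field $k$ of characteristic zero, and a desingularisation $X'\to X$. The Levine--Weibel Chow group $\CH_0(X)$ \cite{LW} surjects onto $\CH_0(X')$, and the kernel
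\[N(X):=\Ker\big(\CH_0(X)\to\CH_0(X')\big)\]
is the contribution of the singularities. The Bloch--Srinivas conjecture, proved in this setting by M.~Morrow \cite{Morrow}, identifies $\CH_0(X)$ with a relative group attached to $X'$ and a large thickening of the exceptional fibre. It does not say what $N(X)$ is, or when it vanishes. The conjectures of Bloch and Beilinson, in the form given to them for singular varieties by V.~Srinivas \cite{Srinivas}, suggest two answers. Over $\C$, the group $N(X)$ should vanish if and only if every holomorphic form on $X_\reg$ extends to $X'$; we call this {\em Bloch's conjecture for the singularities of $X$}. Over $\Qbar$ it should always vanish.

Normal surfaces were treated by A.~Krishna and Srinivas \cite{KrS}, and certain isolated singularities of higher dimension, notably cones, by Krishna \cite{Krishna} and Morrow \cite{Morrow}. Recently A.~Burke, M.~Popa, and W.~Shen \cite[\S27]{BPS} compared the two Chow groups for some rational singularities of low dimension, including fourfolds of klt type whose exceptional components have trivial $\CH_0$. For Fulton's Chow groups, which are much less sensitive to singularities, see \cite{HM,Burke}.

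We study log canonical singularities of any dimension; they need not be isolated, rational, or Cohen--Macaulay. To each log canonical centre J.~Koll\'ar \cite[\S4.5]{Kollar} has attached a birational class of varieties, its {\em source}. For example, the source of a simple elliptic singularity is its elliptic curve, and that of a cusp is a point. By a {\em singular source} of a log canonical pair $(X,\Delta)$ we mean a smooth, projective model of the source of a centre contained in $X_\sing$. For a smooth, projective variety $S$ we write
\[A_0(S,K_j):=\Coker\Big(\bigoplus_{\text{curves }C\subseteq S}K^M_{j+1}(k(C))\longrightarrow\bigoplus_{x\in S(k)}K_j^M(k)\Big).\]
Our main result is the following:

\begin{theorem}\label{intro_sources}
Suppose that $(X,\Delta)$ is log canonical for some $\Delta$. Then $N(X)$ is a $\Q$-vector space with a canonical filtration $N(X)=N^1\supseteq\cdots\supseteq N^{d+1}=0$, and $N^j/N^{j+1}$ is a quotient of a finite direct sum of groups $A_0(S,K_j)_\Q$, where each $S$ is a singular source of dimension $\le d-j$.
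\end{theorem}

When the sources have few zero cycles, Hodge theory decides which steps of the filtration survive. The notion of representable $\CH_0$ is recalled in Definition~\ref{def_rep}; it covers points, curves, and rationally connected varieties.

\begin{theorem}\label{intro_Bloch}
Suppose that $(X,\Delta)$ is log canonical and that its singular sources have representable $\CH_0$. Then:
\begin{enumerate}\itemsep0pt
\item If $k=\C$, then Bloch's conjecture for the singularities of $X$ is true.
\item If $X$ has rational singularities, then $\CH_0(X)\cong\CH_0(X')$.
\item If $X$ has isolated singularities, then $N(X)=N^{d-1}$; moreover $N^d$ is a quotient of $K_d^M(k)^{a}$ for some $a\ge0$, and $N^{d-1}/N^d$ is a quotient of the Somekawa group $K(k;A,\Gm,\dots,\Gm)_\Q$, with $d-1$ copies of $\Gm$, for some abelian variety $A$.
\end{enumerate}
\end{theorem}

Over the algebraic numbers we obtain the following. Write $V(S):=\Ker(A_0(S,K_1)\to k^\times)$; Bloch \cite{Bloch} conjectured that this is a torsion group for curves over $\Qbar$.

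\begin{theorem}\label{intro_Qbar}
Suppose that $k=\Qbar$. Then $\CH_0(X)\cong\CH_0(X')$, assuming that either
\begin{enumerate}\itemsep0pt
\item $(X,\Delta)$ is log canonical and its singular sources are points; or
\item $(X,\Delta)$ is log canonical, its singular sources have representable $\CH_0$, and $X_\sing$ has codimension $\ge3$; or
\item $X$ is arbitrary, and Bloch's conjecture on $V$ is true for all curves over $\Qbar$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are unconditional, and apply for instance to Hilbert modular cusps of any dimension. An application to complete intersections and projective modules is given in Corollary~\ref{cor_affine}. We do not prove either of the two conjectures for arbitrary singularities; see Remark~\ref{rem_limits}.

The proofs have three steps. In Section~\ref{sec_Suslin} we identify $\CH_0(X)$ with the Suslin homology of $X_\reg$. This turns the problem into an extension problem for unramified elements of Rost's cycle modules, which we study in Section~\ref{sec_residues} with the minimal model program. The model for that argument is the extension theorem for differential forms of Greb--Kebekus--Kov\'acs--Peternell \cite{GKKP}; the minimal model program is also applied to cycles on exceptional fibres in \cite{HM,BPS}. In Section~\ref{sec_Bloch} we compare the resulting filtration with the weight filtration.

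\subsection*{Notation, conventions, etc.}
Varieties are integral and quasi-projective. Throughout, $k$, $X$, and $d$ are as above, and $U:=X_\reg$. The group $N(X)$ does not depend on $X'$, so we take $X'\to X$ to be projective and an isomorphism over $U$, with $D:=X'\setminus U$ a simple normal crossing divisor. We write $D^{(j)}$ for the disjoint union of the $j$-fold intersections of the components of $D$, with $D^{(0)}=X'$. A tilde over a variety denotes a projective desingularisation.

For singularities of pairs we follow \cite{Kollar}; boundaries are effective $\Q$-divisors. A normal variety is of {\em klt type} if it underlies a klt pair. This includes any variety underlying a dlt pair \cite[Prop.~2.43]{KM}.

Whenever Hodge theory is used and $k\neq\C$, we first descend the finitely many varieties involved to a countable, algebraically closed subfield of $k$, and embed that field in $\C$. Singular cohomology has rational coefficients unless indicated otherwise.

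\section{Zero cycles and the smooth locus}\label{sec_Suslin}
The aim of this section is to show that, in all the cases we need, $\CH_0(X)$ is a homotopy invariant of $U$.

\subsection{Review of the groups of zero cycles}
Since $X$ is normal, $\CH_0(X)$ is the group of zero cycles on $U$ modulo the divisors of rational functions on complete curves contained in $U$. The Suslin homology $H_0^S(U)$ is the group of zero cycles on $U$ modulo the differences $Z_0-Z_1$, where $Z\subseteq\mathbb A^1\times U$ is integral, and finite and surjective over $\mathbb A^1$. Graphs of rational functions provide such $Z$, so there are surjections
\[\CH_0(X)\onto H_0^S(U)\onto\CH_0(X').\]

We use two theorems of M.~Levine. The cycle class map $\CH_0(X)\to K_0(X)$ is injective \cite[Thm.~3.2]{Levine87}, and the Albanese map identifies the torsion of $\CH_0(X)$ with that of $\Alb(X')(k)$ \cite{Levine85}.

\begin{lemma}\label{lem_divisible}
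The group $N(X)$ is uniquely divisible.
\end{lemma}
\begin{proof}
By the second theorem, for $X$ and for $X'$, the map $\CH_0(X)\to\CH_0(X')$ is bijective on torsion. The degree zero subgroups of both sides are generated by images of Jacobians, so they are divisible. Apply the snake lemma to multiplication by $n$ on these subgroups.
\end{proof}

\subsection{Comparison with Suslin homology}
Let $\DB_X^p$ be the $p^{\text{th}}$ Du Bois complex, so that $R\Gamma(X,\DB_X^p)=R\Gamma_\cdh(X,\Omega^p_{/k})$ \cite{HJ}. Recall that $X$ is {\em Du Bois} if $\roi_X\simeq\DB_X^0$, and that log canonical singularities and rational singularities are Du Bois \cite[Ch.~6]{Kollar}.

\begin{lemma}\label{lem_DB}
Let $Y$ be a Du Bois complex variety of dimension $n$. For $q\ge1$ and any $p$, the support of $\mathcal H^q(\DB_Y^p)$ has dimension $\le n-q-2$, and is empty if this number is negative.
\end{lemma}
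\begin{proof}
Suppose first that $q\ge n-1$. The sheaf vanishes if $p=0$ by hypothesis, and if $p+q>n$ by Steenbrink's theorem \cite[Thm.~7.29]{PS}. This leaves $(p,q)=(1,n-1)$. On $Y^{\mathrm{an}}$ there is a spectral sequence with $E_1^{p,q}=\mathcal H^q(\DB_Y^p)$ converging to the constant sheaf $\C$ in degree zero. The only differential entering position $(1,n-1)$ starts from $E_1^{0,n-1}=0$, and those leaving it land in total degree $n+1$, where everything vanishes. Hence $E_1^{1,n-1}=E_\infty^{1,n-1}=0$.

For $q\le n-2$ we use induction on $n$. A general hyperplane section $H$ is Du Bois, and there is a triangle
\[\DB_H^{p-1}\otimes\roi_H(-H)\longrightarrow\DB_Y^p\otimes^L\roi_H\longrightarrow\DB_H^p\]
\cite[\S3]{SVV}. As $H$ is general, $\mathcal H^q$ of the middle term is $\mathcal H^q(\DB_Y^p)\otimes\roi_H$. By induction its support has dimension $\le n-q-3$, which gives the required bound.
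\end{proof}

The components of $D$ are exceptional, so their classes in $H^2(X')$ are linearly independent. Equivalently,
\begin{equation}\label{eq_H1}
H^1(X')\cong H^1(U).
\end{equation}

\begin{lemma}\label{lem_closed}
If $k=\C$, then every closed holomorphic $1$-form $\eta$ on $U$ extends to $X'$.
\end{lemma}
\begin{proof}
By (\ref{eq_H1}), $\eta$ has a class in $H^1(X',\C)$. Let $C\subseteq U$ be a general complete intersection curve of $X$. Restriction $H^1(X')=H^1(U)\to H^1(C)$ is an injective morphism of Hodge structures, and it sends $[\eta]$ into $F^1$. So $[\eta]\in F^1H^1(X',\C)$. After subtracting a holomorphic form on $X'$ we therefore have $\eta=df$, with $f$ holomorphic on $U$. Since $X$ is normal and compact, $f$ is constant.
\end{proof}

Computations of the following type appear in \cite{KrS,Krishna}, and for rational singularities in \cite[\S27]{BPS}.

\begin{proposition}\label{prop_Suslin}
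Suppose that $X$ is Du Bois, or that $k=\Qbar$. Then $\CH_0(X)\to H_0^S(U)$ is an isomorphism. In particular,
\[N(X)=\Ker\big(H_0^S(U)_\Q\to\CH_0(X')_\Q\big).\]
\end{proposition}
\begin{proof}
A finite correspondence $Z\subseteq\mathbb A^1\times U$ is closed in $\mathbb A^1\times X$, and $\roi_Z$ is a perfect complex there. Hence $Z_0-Z_1$ has class zero in the homotopy $K$-group $KH_0(X)$. Classes of smooth points lie in the Adams eigenspace $K_0(X)^{(d)}_\Q$. By Levine's injectivity theorem and Lemma~\ref{lem_divisible}, it therefore suffices to prove that $K_0(X)^{(d)}_\Q\to KH_0(X)_\Q$ is injective.

By \cite{CHW}, in the form of \cite[Thms.~1.1 \& 4.10]{EM}, the kernel of this map is a quotient of $H^{2d-2}(\mathcal C)$, where $\mathcal C$ is the cone of
\[R:=R\Gamma(X,L\Omega^{<d}_{/\Q})\longrightarrow R':=R\Gamma_\cdh(X,\Omega^{<d}_{/\Q}).\]
Here $L\Omega^{<d}$ is the Hodge truncated derived de Rham complex. We show that $H^{2d-2}(\mathcal C)=0$.

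Suppose that $X$ is Du Bois, and let $\mathcal C^p$ be the cone of $\bigwedge^pL_{X/k}\to\DB_X^p$. The Hodge filtration and the transitivity triangle for $\Q\to k\to\roi_X$ give $\mathcal C$ a finite filtration with graded pieces
\[\Omega^{m-p}_{k/\Q}\otimes_kR\Gamma(X,\mathcal C^p)[-m],\qquad0\le p\le m\le d-1.\]
So it is enough to show that $H^i(X,\mathcal C^p)=0$ for $i\ge d-1$. For $q\le0$ the sheaf $\mathcal H^q(\mathcal C^p)$ is supported on $X_\sing$, which has dimension $\le d-2$. For $q\ge1$ it equals $\mathcal H^q(\DB^p_X)$, to which Lemma~\ref{lem_DB} applies. Thus $H^s(X,\mathcal H^q(\mathcal C^p))=0$ whenever $s+q\ge d-1$, as required.

Now suppose that $k=\Qbar$. Differentials over $\Q$ and over $k$ agree, so we may extend scalars and work with differentials over $\C$. The map $H^*(X,\C)\to H^*(R')$ is surjective, by degeneration of the Hodge spectral sequence, and it factors through $H^*(R)$, since Hodge completed derived de Rham cohomology computes $H^*(X,\C)$ \cite{Bhatt}. So $H^{2d-2}(R)\to H^{2d-2}(R')$ is surjective, and it remains to show that $H^{2d-1}(R)\to H^{2d-1}(R')$ is injective. We have
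\[H^{2d-1}(R)=\Coker\big(d:H^d(X,\Omega_X^{d-2})\to H^d(X,\Omega_X^{d-1})\big).\]
Since $\dim X_\sing\le d-2$, these $H^d$ agree with compactly supported cohomology of $U^{\mathrm{an}}$, and the dual of $H^d(X,\Omega_X^{d-1})$ is $H^0(U,\Omega^1)$. By Stokes' theorem, the dual of $H^{2d-1}(R)$ consists of the closed forms. These extend to $X'$ by Lemma~\ref{lem_closed}. Dually, $H^{2d-1}(R)\to H^d(X',\Omega_{X'}^{d-1})$ is injective, and this map factors through $H^{2d-1}(R')$.
\end{proof}

\begin{remark}
The surjection $\CH_0(X)\to H_0^S(U)$ factors through surjections onto each Chow group with modulus $\CH_0(X';rD)$. Morrow \cite{Morrow} proved that $\CH_0(X)\cong\CH_0(X';rD)$ for $r\gg1$. Under the hypotheses of Proposition~\ref{prop_Suslin} this therefore holds for all $r\ge1$.
\end{remark}

\section{Residues along log canonical centres}\label{sec_residues}

\subsection{Review of cycle modules}\label{subsec_cycle}
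A cycle module $M$ over $k$ \cite{Rost} assigns to each finitely generated field $F/k$ a graded $K_*^M(F)$-module $M_*(F)$, with restriction maps, transfers, and residues $\partial_v:M_n(F)\to M_{n-1}(\kappa(v))$. {\em All our cycle modules take values in $\Q$-vector spaces.} In particular their restriction maps are injective, by transfer and specialisation. They form an abelian category in which exactness is tested on fields. We set $M\{j\}_n:=M_{n+j}$.

For a normal variety $Y$, let $A^0(Y,M_n)\subseteq M_n(k(Y))$ be the subgroup of elements whose residue along every prime divisor of $Y$ is zero. Since Rost's cycle complex is a complex, we have:
\begin{quote}
$(\ast)$\quad Let $Z\subseteq Y$ be a normal prime divisor and $z$ a codimension one point of $Z$. If $\alpha\in M(k(Y))$ has zero residue along every other prime divisor through $z$, then $\partial_z\partial_Z\alpha=0$.
\end{quote}
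On smooth varieties, Rost's groups $A^i(-,M)$ admit pullbacks, proper pushforwards, and products with cycles \cite[\S\S12--14]{Rost}. So correspondences between smooth, projective varieties act on them.

\begin{lemma}\label{lem_RC}
Let $F/k$ be finitely generated, and $Y$ a smooth, projective, geometrically rationally connected variety over $F$. Then $M(F)\to A^0(Y,M)$ is bijective.
\end{lemma}
\begin{proof}
This is the usual argument with the generic point \cite{Merkurjev}. Let $L=F(Y)$. Evaluation of $\alpha\in A^0(Y,M)$ defines a homomorphism $\CH_0(Y_L)_\Q\to M(L)$, which sends the generic point to $\alpha$. Since $\CH_0(Y_L)_\Q=\Q$, the generic point is equivalent to a rational multiple of a closed point of $Y$, and the value of $\alpha$ on the latter comes from $M(F)$.
\end{proof}

For a motive $P$ in Voevodsky's category $DM(k,\Q)$, let $\HH(P)$ be the cycle module with $\HH(P)_n(F)=\Hom(\Q,P_F(n)[n])$ \cite{Deglise}. For a smooth $k$-scheme $Y$ we write $\HH(Y)$ for the module attached to its motive. We recall the following facts.
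\begin{enumerate}
\item[(a)] $\Hom(\HH(Y),M)=A^0(Y,M_0)$, and $\HH(Y)_0(F)=H_0^S(Y_F)_\Q$ \cite{Kahn}.
\item[(b)] If $Y$ is projective, then $\HH(Y)_n(F)=A_0(Y_F,K_n)_\Q$ \cite{Merkurjev,Kahn}. So $\HH(Y)$ vanishes in negative degrees and is generated in degree zero. The module $\KK:=\HH(\Spec k)$ is rational Milnor $K$-theory.
\item[(c)] For an abelian variety $A$, let $\HH_1(A)$ be the module attached to the sheaf with transfers $A_\Q$. It vanishes in negative degrees, $\HH_1(A)_0(F)=A(F)_\Q$, and $\HH_1(A)_j(k)$ is the Somekawa group $K(k;A,\Gm,\dots,\Gm)_\Q$ with $j$ copies of $\Gm$ \cite{KY}. For a connected, smooth, projective curve $C$ one has $\HH(C)\cong\KK\oplus\HH_1(\Alb C)$.
\end{enumerate}

\subsection{Extension across klt singularities}
The next proposition will be applied both to a dlt model of $X$ and to all of its strata.

\begin{proposition}\label{prop_klt}
If $Y$ is of klt type, then $A^0(Y,M)=A^0(\tilde Y,M)$ for every cycle module $M$.
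\end{proposition}
\begin{proof}
We use induction on $\dim Y$, the case $\dim Y\le1$ being trivial. Choose a klt pair $(Y,B)$. Passing to a higher model, we may assume that $f:\tilde Y\to Y$ is a log resolution. Let $\Gamma$ be the strict transform of $B$ plus the reduced exceptional divisor. Then $K_{\tilde Y}+\Gamma-f^*(K_Y+B)$ is effective, and its support is the whole exceptional divisor. So by \cite[Thm.~1.8]{Birkar} there is a $(K_{\tilde Y}+\Gamma)$-minimal model program over $Y$,
\[\tilde Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_r,\]
which contracts exactly the $f$-exceptional divisors. Each $(Y_i,\Gamma_i)$ is $\Q$-factorial and dlt. The group $A^0(-,M)$ is unchanged by maps which are isomorphisms in codimension one, such as flips and $Y_r\to Y$. So it suffices to consider a divisorial contraction $\phi:Y_i\to Y_{i+1}$ with exceptional divisor $E$, and an element $\alpha\in A^0(Y_{i+1},M)$, and to show that $\rho:=\partial_E\alpha$ vanishes.

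The divisor $E$ has coefficient one in $\Gamma_i$, so it is normal. For small $\epsilon>0$ the pair $(Y_i,E+(1-\epsilon)(\Gamma_i-E))$ is plt, and its log canonical class is $\phi$-antiample. By adjunction, $E$ underlies a klt pair whose log canonical class is $\phi$-antiample. Let $E\to T$ be the Stein factorisation of $\phi|_E$, and put $F=k(T)$. The generic fibre $E_F$ is a normal, projective variety of positive dimension. It is of Fano type, so its desingularisation is geometrically rationally connected \cite{Zhang,HM}.

By $(\ast)$ we have $\rho\in A^0(E,M)$, and so $\rho\in A^0(\tilde E,M)$ by induction. By Lemma~\ref{lem_RC}, $\rho$ is the restriction of an element $\tau\in M(F)$.

Choose $m\ge1$ such that $mE$ is Cartier, and a rational function $t$ with $\ord_Et=m$. The Cartier divisor $\operatorname{div}(t)-mE$ does not contain $E$; let $G$ be its restriction to $E_F$. Since $-E$ is $\phi$-ample, $G$ is ample. We compute the residues of
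\[\beta:=\partial_E(\{t\}\cdot\alpha)\in M(k(E)).\]
Let $z$ be a codimension one point of $E_F$, and write $t=ut_0$, where $t_0$ is a local equation for $mE$ at $z$. Near $z$, the element $\{t_0\}\cdot\alpha$ has no residue except along $E$; so $\partial_z\partial_E(\{t_0\}\cdot\alpha)=0$ by $(\ast)$. The function $u$ is a unit along $E$, and its restriction $\bar u$ is a local equation for $G$. Thus $\partial_E(\{u\}\cdot\alpha)=-\{\bar u\}\cdot\tau$, and
\[\partial_z\beta=-\ord_z(G)\,\tau.\]
Hence $[G]\cdot\tau=0$ in $A^1((E_F)_\reg,M)$. Pull this back to a smooth, complete intersection curve $C\subseteq(E_F)_\reg$, and push it forward to $\Spec F$. We obtain $(G\cdot C)\,\tau=0$. Since $G\cdot C>0$, it follows that $\tau=0$.
\end{proof}

\subsection{The filtration by the order of residues}
\begin{definition}
A {\em dlt model} of $X$ is a projective, birational morphism $Y\to X$, together with a dlt pair $(Y,B)$ in which every prime divisor $E_1,\dots,E_s$ of $Y$ lying over $X_\sing$ has coefficient one. Its {\em strata} are the irreducible components of the intersections $\bigcap_{i\in I}E_i$, for non-empty $I\subseteq\{1,\dots,s\}$.
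\end{definition}

For example, $(X',D)$ is a dlt model. By \cite[Thms.~4.16 \& 4.19]{Kollar}, each intersection $\bigcap_{i\in I}E_i$ is normal of pure codimension $|I|$, the pair has simple normal crossings at the generic point of each stratum $W$, and adjunction gives a dlt pair $(W,B_W)$. The log canonical centres of $(W,B_W)$ are those of $(Y,B)$ strictly contained in $W$. In particular, $W$ is of klt type.

Let $\HH^{\le j}$ be the largest quotient of $\HH(U)$ which vanishes in degrees $<-j$, and set
\[\mathbf Q_j:=\Ker(\HH^{\le j}\to\HH^{\le j-1})\{-j\}\qquad(j\ge1).\]
These modules depend only on $U$. The following theorem says that any dlt model provides generators for them, just as a normal crossing compactification does.

\begin{theorem}\label{thm_filtration}
One has $\HH^{\le d}=\HH(U)$ and $\HH^{\le0}=\HH(X')$. For any dlt model of $X$ and any $j\ge1$, iterated residues define a surjection
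\[\theta_j:\bigoplus_{\codim W=j}\HH(\tilde W)\onto\mathbf Q_j,\]
where $W$ runs over the strata of codimension $j$.
\end{theorem}
\begin{proof}
Let $\alpha\in A^0(U,M_0)$. A prime divisor of $Y$ other than the $E_i$ has its centre on $U$, so $\alpha$ has no residue along it (apply Proposition~\ref{prop_klt} to $U$). If $W$ is a component of $E_{i_1}\cap\dots\cap E_{i_j}$, with $i_1<\dots<i_j$, let $\rho_W\in M_{-j}(k(W))$ be the residue of $\alpha$ taken successively along $E_{i_1},\dots,E_{i_j}$. Put $\rho_Y=\alpha$.

We claim that $\rho_W$ has no residue along a prime divisor $Z\subseteq W$ which is not a stratum. By construction $\rho_W=\partial_W\rho_{W'}$, where $W'$ is a stratum of codimension $j-1$, or is $Y$. The only stratum of codimension one in $W'$ which contains $Z$ is $W$, since otherwise $Z$ would be a stratum. So the claim follows from $(\ast)$ by induction on $j$. If instead $Z$ is a stratum, then $\partial_Z\rho_W=\pm\rho_Z$: two consecutive residues anticommute, because the divisors cross normally at the generic point of $Z$ and Rost's differential has square zero.

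Let $\Phi_j(M)\subseteq A^0(U,M_0)$ consist of those $\alpha$ with $\rho_W=0$ for all strata of codimension $>j$. If $\alpha\in\Phi_j(M)$ and $\codim W=j$, then $\rho_W\in A^0(W,M_{-j})$, and this group is $A^0(\tilde W,M_{-j})$ by Proposition~\ref{prop_klt}. We obtain exact sequences
\[0\to\Phi_{j-1}(M)\to\Phi_j(M)\to\bigoplus_{\codim W=j}A^0(\tilde W,M_{-j}),\]
natural in $M$. Moreover $\Phi_d(M)=A^0(U,M_0)$, while $\Phi_0(M)=A^0(Y,M_0)=A^0(X',M_0)$ by Proposition~\ref{prop_klt}.

By (a), Yoneda's lemma, and descending induction on $j$, the functor $\Phi_j$ is corepresented by a quotient $P_j$ of $\HH(U)$, and there are exact sequences
\[\bigoplus_{\codim W=j}\HH(\tilde W)\{j\}\to P_j\to P_{j-1}\to0,\]
with $P_d=\HH(U)$ and $P_0=\HH(X')$. It remains to see that $P_j=\HH^{\le j}$. These sequences and (b) show that $P_j$ vanishes in degrees $<-j$. Conversely, if $M$ vanishes in degrees $<-j$, then $\Phi_j(M)=A^0(U,M_0)$, so every map $\HH(U)\to M$ factors through $P_j$.
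\end{proof}

Assume that $X$ is Du Bois or that $k=\Qbar$. By Proposition~\ref{prop_Suslin}, the groups
\[N^j:=\Ker\big(\HH(U)_0(k)\to\HH^{\le j-1}_0(k)\big)\]
form a filtration $N(X)=N^1\supseteq\dots\supseteq N^{d+1}=0$, and
\begin{equation}\label{eq_graded}
N^j/N^{j+1}=(\mathbf Q_j)_j(k).
\end{equation}

\subsection{From strata to sources}
Now let $(X,\Delta)$ be log canonical. It has a crepant dlt modification $\pi:(Y,B)\to(X,\Delta)$ in which all exceptional divisors have coefficient one \cite[Thm.~1.34]{Kollar}; this is a dlt model. The {\em source} of a log canonical centre $Z$ of $(X,\Delta)$ is any log canonical centre of $(Y,B)$ which is minimal among those with image $Z$. Its birational class depends only on $Z$ \cite[Thm.~4.45]{Kollar}. The use of a Mori fibre space in the next lemma follows Koll\'ar--Xu \cite{KX}.

\begin{lemma}\label{lem_source}
For each stratum $W$ of $(Y,B)$, there are a singular source $S$ with $\dim S\le\dim W$ and a surjection $\HH(S)\onto\HH(\tilde W)$.
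\end{lemma}
\begin{proof}
We prove this for every log canonical centre $W$ of $(Y,B)$ whose image $Z=\pi(W)$ lies in $X_\sing$, by induction on $\dim W$. If $W$ is not itself a source of $Z$, then some component $W_1$ of $\lfloor B_W\rfloor$ dominates $Z$. By (a) and induction, it suffices to show that the specialisation map $A^0(\tilde W,M)\to A^0(\tilde W_1,M)$ along the valuation $\ord_{W_1}$ is injective for every $M$.

After a small modification we may assume that $W$ is $\Q$-factorial. Since $\pi$ is crepant, $K_W+B_W-W_1$ is numerically equivalent to $-W_1$ over $Z$. This is not pseudo-effective over $Z$, because $W_1$ dominates $Z$. By \cite[Cor.~1.3.3]{BCHM}, applied to a klt perturbation of $(W,B_W-W_1)$, a $(K_W+B_W-W_1)$-minimal model program with scaling over $Z$ ends with a Mori fibre space $W^\flat\to T$. The divisor $W_1$ is positive on every extremal ray which is contracted. So it is never contracted, and its transform on $W^\flat$ is ample over $T$; in particular it dominates $T$.

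The generic fibre of $W^\flat\to T$ is a klt Fano variety, so its desingularisation is geometrically rationally connected \cite{Zhang,HM}. By Lemma~\ref{lem_RC}, any $\rho\in A^0(\tilde W,M)$ comes from some $\tau\in M(k(T))$. The specialisation of $\rho$ is then the restriction of $\tau$ along $k(T)\subseteq k(W_1)$, which vanishes only if $\tau$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_sources}]
Since $X$ is Du Bois, (\ref{eq_graded}) applies. By Theorem~\ref{thm_filtration} and Lemma~\ref{lem_source}, $\mathbf Q_j$ is a quotient of a finite sum of modules $\HH(S)$, with $S$ a singular source of dimension $\le d-j$. Finally, $\HH(S)_j(k)=A_0(S,K_j)_\Q$.
\end{proof}

\section{Bloch's conjecture for singularities}\label{sec_Bloch}
A dlt modification gives few generators for $\mathbf Q_j$, but Hodge theory is available on $(X',D)$. Since $\mathbf Q_j$ is independent of the model, we can take generators from the first and relations from the second.

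\subsection{Relations from the weight filtration}
Let $\gamma:H^i(D^{(j)})\to H^{i+2}(D^{(j-1)})$ be the alternating sum of the Gysin maps. It is the differential $d_1$ of the weight spectral sequence of $U$, which degenerates at $E_2$ \cite{Deligne}. Omitting Tate twists, for $i=0,1$ we therefore have
\begin{equation}\label{eq_weights}
\Ker\big(\gamma\,|\,H^i(D^{(j)})\big)=\gr^W_{2j+i}H^{j+i}(U).
\end{equation}
Put $a_j:=\dim\gr^W_{2j}H^j(U)$. Let $B_j$ be the product of the Albanese varieties of the components of $D^{(j)}$, so that $H^1(B_j)=H^1(D^{(j)})$.

Let $Y$ be a component of $D^{(j-1)}$, let $T$ be a smooth, projective variety, and let $z\in\CH_{\dim T+1}(T\times Y)$; thus $z$ is a family of one-cycles on $Y$. Restricting $z$ to the components of $D^{(j)}$ inside $Y$, with the signs used in $\gamma$, gives a class $c\in\CH_{\dim T}(T\times D^{(j)})$. We call $c$ a {\em test correspondence}. By the projection formula, $c^*=z^*\circ\gamma$, both on singular cohomology and on Rost's groups.

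\begin{lemma}\label{lem_test}
Let $j\ge1$.
\begin{enumerate}\itemsep0pt
\item For every test correspondence $c$, the composition $\HH(T)\xrightarrow{c}\HH(D^{(j)})\xrightarrow{\theta_j}\mathbf Q_j$ is zero.
\item Let $i\in\{0,1\}$ and $\sigma\in H^i(D^{(j)})$. Then $\gamma\sigma=0$ if and only if $c^*\sigma=0$ for all test correspondences $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use the notation of the proof of Theorem~\ref{thm_filtration}, for the model $(X',D)$. Let $\alpha\in\Phi_j(M)$, and let $\sigma=(\rho_W)_W\in A^0(D^{(j)},M_{-j})$. Up to sign, the component of $\gamma\sigma$ in $A^1(Y,M)$ is represented by the residues of $\rho_Y$, so it is zero. Hence $c^*\sigma=0$, and we conclude by Yoneda's lemma.

(ii) Suppose that $\gamma\sigma$ has a non-zero component $x\in H^{i+2}(Y)$. We must find $z$ with $z^*x\ne0$. If $i=0$, then $x$ is a divisor class, so it has non-zero degree on some curve; take $T$ to be a point and $z$ this curve.

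Let $i=1$, and put $n=\dim Y\ge2$. We first find a smooth, projective surface $\Sigma\subseteq Y$ with $x|_\Sigma\neq0$. Let $L$ be a very ample class. If $xL^{n-2}\neq0$, a complete intersection surface will do. Otherwise $n\ge3$ and $x$ is primitive. The primitive classes which are sums of Gysin images from the components $W\subseteq Y$ of $D^{(j)}$ form a sub-Hodge structure. By the Hodge--Riemann relations, the form $\int xx'L^{n-3}$ is non-degenerate on it. So $\int_Wx|_W\,u\,L^{n-3}\neq0$ for some $W$ and some $u\in H^1(W)$, and a complete intersection surface in $W$ will do.

Now take $T=\operatorname{Pic}^0(\Sigma)$. The first Chern class of a Poincar\'e bundle induces an isomorphism $H^3(\Sigma)\to H^1(T)$, so its pushforward to $T\times Y$ is the required $z$.
\end{proof}

Each test correspondence induces a homomorphism $\Alb T\to B_j$. Let $A_j$ be the quotient of $B_j$ by the sum of their images. By Lemma~\ref{lem_test}(ii) and (\ref{eq_weights}),
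\begin{equation}\label{eq_Aj}
H^1(A_j)=\gr^W_{2j+1}H^{j+1}(U).
\end{equation}

\begin{proposition}\label{prop_weights}
Let $Q$ be a quotient of $\mathbf Q_j$ which is also a quotient of $P=\KK^n\oplus\HH_1(J)$, for some $n\ge0$ and some abelian variety $J$. Then there is a map $\HH_1(A_j)\to Q$ whose cokernel is a quotient of $\KK^{a_j}$. If $J=0$, then $Q$ itself is a quotient of $\KK^{a_j}$.
\end{proposition}
\begin{proof}
We begin with two remarks about a smooth, projective variety $T$.

Firstly, every map $\HH(T)\to Q$ lifts to $P$. Indeed, by (a) it is an element of $Q_0(k(T))$. This lifts to $P_0(k(T))$, and the lift has no residues because $P_{-1}=0$.

Secondly, the degree and Albanese maps (after choosing a base point) give a map $\HH(T)\to\KK\oplus\HH_1(\Alb T)$. It is surjective, as one sees by restricting to a complete intersection curve. Every map $\HH(T)\to P$ factors through it, since by (a) and (c)
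\[\Hom(\HH(T),\KK)=\Q,\qquad\Hom(\HH(T),\HH_1(J))=J(k(T))_\Q=J(k)_\Q\oplus\Hom(\Alb T,J)_\Q.\]

Apply these remarks to the components of $D^{(j)}$. The surjection $\HH(D^{(j)})\to Q$ induced by $\theta_j$ lifts to $P$, and therefore factors through a surjection
\[\big(H_0(D^{(j)})\otimes\KK\big)\oplus\HH_1(B_j)\onto Q.\]
If $J=0$, this is zero on the second summand.

Let $c$ be a test correspondence. It maps the kernel of the degree on $\HH(T)$ into the second summand, through the homomorphism $\Alb T\to B_j$. By Lemma~\ref{lem_test}(i) and Poincar\'e reducibility, $\HH_1(B_j)\to Q$ therefore factors through $\HH_1(A_j)$. For the same reason its cokernel is a quotient of $\Lambda\otimes\KK$, where $\Lambda$ is the quotient of $H_0(D^{(j)})$ by the images of all test correspondences. By Lemma~\ref{lem_test}(ii) and (\ref{eq_weights}), $\Lambda$ has dimension $a_j$.
\end{proof}

\subsection{Representable strata}
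\begin{definition}\label{def_rep}
A smooth, projective variety $S$ has {\em representable $\CH_0$} if $\HH(S)$ is a quotient of $\HH(C)$ for some smooth, projective, possibly disconnected curve $C$. By (b), this holds if there is a morphism $C\to S$ which is surjective on $\CH_0(-)_\Q$ over all algebraically closed extensions of $k$. We say that $X$ has {\em representable strata} if it has a dlt model such that $\tilde W$ has representable $\CH_0$ for every stratum $W$.
\end{definition}

By Lemma~\ref{lem_source}, a log canonical pair whose singular sources have representable $\CH_0$ has representable strata.

\begin{theorem}\label{thm_Bloch}
Suppose that $X$ has representable strata, and that $X$ is Du Bois or $k=\Qbar$.
\begin{enumerate}
\item For each $j\ge1$, the group $N^j/N^{j+1}$ is an extension of a quotient of $K_j^M(k)_\Q^{a_j}$ by a quotient of $\HH_1(A_j)_j(k)$.
\item If $H^0(X',\Omega^p_{X'}(\log D))=H^0(X',\Omega_{X'}^p)$ for all $p$, then $N(X)=0$.
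\item If $k=\C$, then the converse of (ii) is true.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{thm_filtration} and (c), Proposition~\ref{prop_weights} applies to $Q=\mathbf Q_j$. Now use (\ref{eq_graded}).

(ii) By \cite{Deligne}, $H^0(X',\Omega^p(\log D))=F^pH^p(U,\C)$, and the regular forms lie in $W_p$. So the hypothesis says that $F^p\gr^W_wH^p(U,\C)=0$ for $w>p$. Let $j\ge1$. By (\ref{eq_weights}), $\gr^W_{2j}H^j(U)$ has type $(j,j)$, so it vanishes. Similarly $\gr^W_{2j+1}H^{j+1}(U)$ has types $(j+1,j)$ and $(j,j+1)$; the first part vanishes, and hence so does its conjugate. Thus $a_j=0$ and $A_j=0$ for all $j\ge1$, and (i) gives $N(X)=0$.

(iii) This is a form of Mumford's theorem. Suppose that $N(X)=0$, and let $\mathbf N$ be the kernel of $\HH(U)\to\HH(X')$. Let $F/\C$ be finitely generated. Rational Suslin homology injects under $F\subseteq\overline F$, and $\overline F$ is isomorphic to $\C$ over a countable field of definition of $(X',D)$. Hence $\mathbf N_0(F)=0$ for all such $F$. The residue $\mathbf N_n(F(t))\to\mathbf N_{n-1}(F)$ at $t=0$ is surjective, so $\mathbf N$ vanishes in negative degrees, and then so does $\HH(U)$. Therefore $\HH(U)=\HH^{\le0}=\HH(X')$; that is, $A^0(U,M_0)=A^0(X',M_0)$ for all $M$.

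Apply this to the cycle module with $M_n(F)=\varinjlim H^{p+n}(Y,\C)$, where $Y$ runs over the smooth models of $F$. If $\omega$ is a logarithmic $p$-form, we find that the class of its residue along each component of $D$ vanishes on a dense open subset. But this residue is a logarithmic form, and such a form is determined by its cohomology class on any dense open subset \cite{Deligne}. So $\omega$ has no poles.
\end{proof}

If $X_\sing$ has codimension $c$, then for $i<c$ the group $H^i(U)$ agrees with the intersection cohomology of $X$, and so it is pure of weight $i$. By the definition of $a_j$ and by (\ref{eq_Aj}),
\begin{equation}\label{eq_purity}
a_j=0\quad\text{for }1\le j\le c-1,\qquad A_j=0\quad\text{for }1\le j\le c-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{intro_Bloch}]
The variety $X$ is Du Bois and has representable strata, so Theorem~\ref{thm_Bloch} applies. On a log canonical pair, every holomorphic form on $U$ has at most logarithmic poles along $D$ \cite[Thm.~1.5]{GKKP}; this proves (i). If $X$ has rational singularities, then every such form extends to $X'$ \cite{KeS}; this proves (ii). For (iii), use (\ref{eq_purity}) with $c=d$, and note that $A_d=0$ because $D^{(d)}$ is finite, and that $K_d^M(k)$ is uniquely divisible.
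\end{proof}

\begin{remark}
Theorem~\ref{thm_Bloch} is not restricted to log canonical varieties. For instance, let $X$ be a threefold with rational singularities. Components of $D$ lying over curves are ruled, and those lying over points have $p_g=0$. Granting Bloch's conjecture for surfaces with $p_g=0$, of which a proof has been announced in \cite{OpenAI}, $X$ has representable strata, and so $N(X)=0$. Nothing else in this paper depends on \cite{OpenAI}.
\end{remark}

\subsection{Varieties over the algebraic numbers}
\begin{proof}[Proof of Theorem~\ref{intro_Qbar}]
By Garland's theorem \cite{Garland}, $K_j^M(\Qbar)_\Q=0$ for $j\ge2$. So $A_0(S,K_j)_\Q=0$ for all $S$ and all $j\ge2$. By Theorem~\ref{thm_filtration} and (\ref{eq_graded}), it follows that $N(X)=(\mathbf Q_1)_1(k)$.

In case (ii) we have $a_1=0$ and $A_1=0$ by (\ref{eq_purity}), and Theorem~\ref{thm_Bloch}(i) completes the proof.

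In the other cases, choose a surjection $\bigoplus_i\HH(S_i)\onto\mathbf Q_1$, where the $S_i$ are singular sources in case (i), and the components of $D$ in case (iii). Let $Q$ be the quotient of $\mathbf Q_1$ by the images of the kernels of the degree maps $\HH(S_i)\to\KK$. Then $Q$ is a quotient of a sum of copies of $\KK$. By Proposition~\ref{prop_weights} it is a quotient of $\KK^{a_1}$, which is zero by (\ref{eq_H1}). We obtain a surjection
\[\bigoplus_iV(S_i)_\Q\onto N(X).\]
The left side vanishes in case (i). In general $V(S_i)$ is generated by elements $([x]-[y])\otimes b$ with $b\in k^\times$, and each of these comes from the normalisation of a curve through $x$ and $y$. This proves case (iii).
\end{proof}

We finish with an application to commutative algebra, in the spirit of the results on cones in \cite{KrS,Krishna,Morrow}, but with no grading assumed.

\begin{corollary}\label{cor_affine}
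Let $\Spec R$ be a uniruled, affine variety of dimension $d\ge2$ with isolated, log canonical singularities whose sources have dimension $\le1$. Assume that the singularities are rational, or that $k=\Qbar$ and $d\ge3$.

Then $\CH_0(\Spec R)=0$. Hence every projective $R$-module of rank $d$ has a free direct summand of rank one, and every smooth maximal ideal of $R$ is generated by $d$ elements.
\end{corollary}
\begin{proof}
Choose a projective compactification $X$ of $\Spec R$ which is smooth along the boundary. By Theorem~\ref{intro_Bloch}(ii) or Theorem~\ref{intro_Qbar}(ii), $\CH_0(X)\cong\CH_0(X')$. The group $\CH_0(\Spec R)$ is the quotient of this by the classes of boundary points. A general point of $X'$ lies on a rational curve, which must meet the boundary because $\Spec R$ is affine. General points generate $\CH_0(X')$, so the quotient vanishes. The remaining assertions follow from M.~P.~Murthy's theorems \cite[Cor.~3.9 \& Thm.~4.4]{Murthy}.
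\end{proof}

\begin{remark}\label{rem_limits}
Theorems~\ref{intro_sources} and~\ref{thm_filtration} need no representability hypothesis, but we do not know how to remove it from Theorem~\ref{intro_Bloch}. To do so by the present method one would need Lemma~\ref{lem_test}(ii) for holomorphic forms of degree $\ge2$, and one would need a correspondence which is injective on holomorphic forms to be surjective on zero cycles. The latter is the generalised Bloch conjecture for smooth varieties.
\end{remark}

\end{document}
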